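\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4}

\usepackage{bm, hyperref, amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{{\cal E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\htr}{h_{tr}}

\begin{document}

\title{Exact scaling of the ground-state fidelity at first-order quantum transitions\\ of Ising chains with boundary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the finite-size scaling of the ground-state fidelity across the first-order transition line of the quantum Ising chain. We allow any transverse field $0<g<1$, and boundary fields of any nonzero strength and sign, except for two strong opposite fields. The boundaries generally move the transition to a longitudinal field of order $1/L$, where the chain is not integrable. We prove that the fidelity has the two-level scaling form conjectured by Rossini and Vicari, with exponentially small corrections, and that the peak of its susceptibility grows as $e^{2bL+o(L)}$. The exponent $b$ is obtained exactly, together with the position of the peak through order $L^{-5/3}$. For equal fixed boundary spins, where only numerical estimates of $b$ were available, we find $b=2[K(p)-E(p)]/p$, with $K$ and $E$ the complete elliptic integrals of modulus $p=(1-g)/(1+g)$.
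\end{abstract}

\maketitle

\section{Introduction}

At a first-order quantum transition (FOQT), two ground states of an infinite system exchange their stability, and local observables jump~\cite{Sachdev}. In a finite system the jump is rounded over a narrow interval of the driving parameter. Finite-size scaling (FSS) theory relates the width of this interval to the gap between the two lowest levels~\cite{CNPV,PV-23}. The gap depends strongly on the boundary conditions, which therefore control even the leading size dependence.

The ground-state fidelity probes this rounding without reference to an order parameter. It was first studied at continuous transitions~\cite{ZP,VZ,Gu}. Rossini and Vicari~\cite{RV} conjectured that at FOQTs it becomes a function of the ratio between the driving energy and the gap, and they tested the conjecture on the quantum Ising chain. For periodic and open chains the avoided crossing lies at zero longitudinal field $h$. There the gap is exactly known~\cite{Pfeuty,CJ}, and a two-level truncation gives the scaling function. Exact gaps at $h=0$ are also known in the presence of boundary fields~\cite{CPV,CP}.

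Much less is known when the boundaries favor one phase. For equal fixed boundary conditions (EFBC), the crossing moves to a field $\htr\sim1/L$, where the free-fermion solution does not apply. Numerical work indicates that the minimum gap behaves as $\Delta_m\sim e^{-bL}$, and that $\htr$ has an $L^{-5/3}$ correction~\cite{PRV-18,PRV-20}. That correction has been traced to kink--antikink states~\cite{PRV-18,PRV-25}, whose Airy spectrum goes back to McCoy and Wu~\cite{MW}. The exponent $b$ was fitted at two values of the transverse field, and the fidelity data of Ref.~\cite{RV} were collapsed with two further fitted constants. We know of no formula for $b$, and of no proof of the scaling.

Here we solve this problem for the whole ordered phase, and for a two-parameter family of boundary fields that contains EFBC. We prove the conjectured FSS, fix its normalization, locate the crossing, and compute $b$. The growth rate of the fidelity susceptibility thus becomes an explicit function of the couplings. The exponent is closely related to the semiclassical decay rate of the false vacuum found by Rutkevich~\cite{Rutkevich,LSKC}. Its classical counterpart is the droplet problem for the planar Ising model in a field of order $1/L$, solved by Schonmann and Shlosman~\cite{SS}, with boundary fields treated in Ref.~\cite{PfV}. Those works do not give the level splitting of a finite quantum chain.

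Section~\ref{sec:fss} defines the model and states the theorem. Section~\ref{sec:res} applies it to several boundary conditions and compares it with published data. Section~\ref{sec:concl} contains our conclusions. The proof is given in Apps.~\ref{app:kink}--\ref{app:low}.

\section{Finite-size scaling of the fidelity with boundary fields}
\label{sec:fss}

\subsection{The model and the fidelity}

We consider $L$ spins with Pauli matrices $X_j,Z_j$ and Hamiltonian
\begin{equation}
H(h)=-\sum_{x=0}^{L}J_xZ_xZ_{x+1}-g\sum_{j=1}^LX_j-hM ,
\label{ham}
\end{equation}
where $M=\sum_{j=1}^LZ_j$ and $0<g<1$. The external spins are fixed signs, $Z_0=s_1$ and $Z_{L+1}=s_2$. The couplings are $J_0=\zeta_1>0$, $J_L=\zeta_2>0$, and $J_x=1$ otherwise, so the boundary fields are $s_i\zeta_i$. EFBC correspond to $\zeta_1=\zeta_2=1$ and $s_1=s_2=-1$. The spontaneous magnetization is $m_0=(1-g^2)^{1/8}$~\cite{Pfeuty}.

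The levels are $E_0<E_1\le E_2\le\dots$, the gap is $\Delta=E_1-E_0$, and the ground state $\Psi_0(h)$ is taken positive in the $Z$ basis. The fidelity and its susceptibility are
\begin{equation}
F(h,h')=\langle\Psi_0(h')|\Psi_0(h)\rangle,\quad
\chi_F=\|\partial_h\Psi_0\|^2 ,
\end{equation}
so that $F(h,h+\delta h)=1-\frac12\chi_F\,\delta h^2+O(\delta h^3)$. Below, $c$ and $C$ are positive constants independent of $L$, whose values may change from line to line.

\subsection{Kink energies}

At $h=0$ a kink has dispersion $\ve(k)=2(1+g^2-2g\cos k)^{1/2}$, with minimum $\ve_0=2(1-g)$. For $|e|\le\ve_0$, a kink of energy $|e|$ has imaginary momentum $i\theta(e)$, where
\begin{equation}
\theta(e)={\rm arccosh}\,\frac{1+g^2-e^2/4}{2g} .
\label{theta}
\end{equation}
We call the end $i$ \emph{strong} if $\zeta_i\ge\zeta_c\equiv\sqrt{1-g}$, and \emph{weak} otherwise. A weak end binds a kink~\cite{CPV}. The lowest energy of a kink near the end $i$ is
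\begin{equation}
\ve_i=\begin{cases}
2\zeta_i\sqrt{1-g^2/(1-\zeta_i^2)}, & \zeta_i<\zeta_c,\\
\ve_0, & \zeta_i\ge\zeta_c .
\end{cases}
\label{epsi}
\end{equation}
We interpolate linearly between the signed energies of the two ends, and define
\begin{align}
e_\xi&=(1-\xi)\,s_1\ve_1-\xi\,s_2\ve_2,\qquad 0\le\xi\le1,\\
b&=\int_0^1\theta(e_\xi)\,d\xi .
\label{bdef}
\end{align}
We exclude one case throughout: two strong ends with $s_1=-s_2$. In all other cases $|e_\xi|<\ve_0$ for $0<\xi<1$, and hence $b>0$.

Finally, with $f=|s_1\ve_1+s_2\ve_2|$, let
\begin{align}
\bar\ve_i&=\ve_i+a_i\Big(\frac{g f^2}{1-g}\Big)^{1/3}L^{-2/3},\\
h_*&=-\frac{s_1\bar\ve_1+s_2\bar\ve_2}{2m_0L}.
\label{hstar}
\end{align}
Here $a_i=0$ for $\zeta_i<\zeta_c$. For $\zeta_i=\zeta_c$, $a_i=1.018\ldots$ is the first zero of ${\rm Ai}'(-a)$. For $\zeta_i>\zeta_c$, $a_i=2.338\ldots$ is the first zero of ${\rm Ai}(-a)$.

\subsection{Finite-size scaling at the avoided crossing}

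\begin{theorem}
Fix $g$, $\zeta_i$ and $s_i$ as above. There is $\delta_0>0$ such that, for large $L$, the gap has a unique minimum $\Delta_m=\Delta(\htr)$ in the window $|h-h_*|\le\delta_0L^{-5/3}$. As $L\to\infty$ the following statements hold.

(a) $\htr=h_*+o(L^{-5/3})$, and $E_2-E_1\ge cL^{-2/3}$ throughout the window.

(b) $\Delta_m=e^{-bL+o(L)}$. The maximum of $\chi_F$ in the window is $e^{2bL+o(L)}$.

(c) There is a sequence $\bar m_L\to m_0$ such that, in terms of
\begin{equation}
\kappa=\frac{2\bar m_LL\,(h-\htr)}{\Delta_m},\qquad \cot\alpha=\kappa ,
\end{equation}
with $0<\alpha<\pi$, one has
\begin{align}
F(h,h')&=\cos\frac{\alpha-\alpha'}{2}+O(L^{2/3}\Delta_m),\label{Fsc}\\
\chi_F(h)&=\Big(\frac{2\bar m_LL}{\Delta_m}\Big)^2\,
\frac{1+O(L^{2/3}\Delta_m)}{4(1+\kappa^2)^2},\label{chisc}
\end{align}
uniformly for bounded $\kappa$ and $\kappa'$. Moreover,
\begin{equation}
\frac{\Delta}{\Delta_m}\to\sqrt{1+\kappa^2},\qquad
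\frac{\langle M\rangle}{L}\to\frac{m_0\kappa}{\sqrt{1+\kappa^2}} .
\label{Msc}
\end{equation}
\end{theorem}

Since $\langle M\rangle$ increases with $h$, Eq.~\eqref{Msc} shows that the entire jump from $-m_0$ to $m_0$ takes place at $\htr$. The scaling functions are the two-level ones of Refs.~\cite{CNPV,RV}. The theorem establishes that they apply, and determines the scales $\htr$ and $\Delta_m$ that enter them.

Equation~\eqref{bdef} has a simple interpretation. In the longitudinal field, a kink at $x=\xi L$ has potential energy $\pm e_\xi$, according to its orientation. To reverse the chain, kinks must tunnel across every site, and energy conservation gives them the imaginary momentum $i\theta(e_\xi)$. This picture ignores the virtual kinks created by $M$, and it does not rule out cancellations between tunneling paths. The proof controls both effects.

\subsection{Finite-size scaling at finite temperature}

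The theorem also implies the thermal scaling proposed in Ref.~\cite{RV}. Let $F_T$ be the Uhlmann fidelity~\cite{Uhlmann} of the Gibbs states at $h$ and $h'$, at temperature $T=\tau\Delta_m$ with $\tau$ fixed. Then
\begin{equation}
F_T^2\to\tfrac12\Big[1+{\bf p}\cdot{\bf p}'+\sqrt{(1-|{\bf p}|^2)(1-|{\bf p}'|^2)}\Big],
\label{FT}
\end{equation}
where ${\bf p}=(\cos\alpha,\sin\alpha)\tanh[\sqrt{1+\kappa^2}/(2\tau)]$.

\section{Results for specific boundary conditions}
\label{sec:res}

\subsection{Equal and fixed boundary conditions}

For EFBC both ends are strong, and $e_\xi$ runs from $-\ve_0$ to $\ve_0$. Part (a) gives
\begin{align}
L\htr&=\eta+\eta_1L^{-2/3}+o(L^{-2/3}),\\
\eta&=\frac{2(1-g)}{m_0},\quad
\eta_1=\frac{2.338\ldots}{m_0}\,[16g(1-g)]^{1/3}.\nonumber
\end{align}
To evaluate $b$, note that $\sinh[\theta(\ve_0u)/2]=(1-g)\sqrt{1-u^2}/(2\sqrt g)$. Integrating by parts, with $p=(1-g)/(1+g)$,
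\begin{equation}
b=\int_0^1\!\frac{2p\,u^2\,du}{\sqrt{(1-u^2)(1-p^2u^2)}}
=\frac2p\,[K(p)-E(p)] .
\label{befbc}
\end{equation}
Thus $b\approx\ln(4/g)-2$ for $g\to0$, and $b\approx\pi(1-g)/4$ for $g\to1$. Equivalently, $b=\ve_0^{-1}\int_0^{\ln(1/g)}\ve(i\theta)\,d\theta$. Hence $2bL$ is the semiclassical false-vacuum exponent of Ref.~\cite{Rutkevich}, evaluated at $h=\eta/L$.

\begin{table}[t]
\caption{Exact constants for EFBC, and the numerical estimates published in Ref.~\cite{PRV-18}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llccc}
$g$ & & $\eta$ & $\eta_1$ & $b$\\ \hline
0.5 & exact & 1.0366 & 3.85 & 0.547\\
    & Ref.~\cite{PRV-18} & 1.0370(5) & 4.0(1) & 0.481\\
0.8 & exact & 0.4545 & 3.63 & 0.175\\
    & Ref.~\cite{PRV-18} & 0.455(5) & 2.6(6) & 0.15
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares these formulas with Ref.~\cite{PRV-18}. The estimates of $\eta$ and $\eta_1$ agree with them within two error bars. The fitted values of $b$ are lower than the exact ones. They come from sizes at which the $L^{-2/3}$ term still changes $\htr$ by tens of percent, which is a plausible cause of the difference.

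The theorem also removes the fitted constants from the scaling function. In the variable $(h-\htr)L/\Delta_m$ of Ref.~\cite{RV}, the argument must asymptotically be multiplied by $2m_0$. This equals $1.929$ at $g=0.5$, to be compared with the fitted value $1.64$. Similarly, Ref.~\cite{PRV-18} found that the positive state at the crossing has magnetization $0.72\,m_0$ at $g=0.5$, and attributed this to boundary regions of size $O(L)$. By Eq.~\eqref{Msc}, this is a finite-size effect, and the magnetization tends to $m_0$.

\subsection{Parallel boundary fields}

For $s_1=s_2$ and $\zeta_1=\zeta_2=\zeta$, we have $b=\int_0^1\theta(\ve_1u)\,du$. As $\zeta\to0$, this tends to $\ln(1/g)$, the known exponent of the open chain~\cite{Pfeuty}. It decreases with $\zeta$ up to $\zeta_c$, and keeps the value~\eqref{befbc} for all $\zeta\ge\zeta_c$. At $h=0$ these chains are gapped~\cite{CPV}, so their zero-field spectrum shows no trace of the exponential scale.

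\subsection{Opposite boundary fields}

For $s_1=-s_2$, $b$ is the average of $\theta(e)$ between $\ve_1$ and $\ve_2$. If both ends are weak and $\zeta_1=\zeta_2=\zeta$, then $h_*=0$ and $b=\ln[(1-\zeta^2)/g]$. This reproduces the free-fermion result of Ref.~\cite{CPV}, which is an independent check. For unequal fields the crossing lies at $h\ne0$. A single weak end is enough to make $\chi_F$ diverge exponentially.

Equation~\eqref{bdef} vanishes only in the excluded case of two strong opposite fields. This is the regime in which the gap is known to close as $L^{-2}$, for fields of equal strength~\cite{CJ,CPV}, and in which Ref.~\cite{RV} predicts power-law FSS.

\section{Summary and conclusion}
\label{sec:concl}

We have proved the FSS of the fidelity at the FOQTs of the Ising chain with boundary fields, for all $0<g<1$ and without any two-level assumption. The susceptibility peaks at the field~\eqref{hstar} and grows with the exact exponent $2b$. The latter depends on the boundaries only through the signed kink energies $s_i\ve_i$. It takes every value between $0$ and $2\ln(1/g)$ as the boundary fields are varied.

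We have not determined the $o(L)$ term in $\ln\Delta_m$, which would be needed for a quantitative comparison with gaps of short chains. Our proof also uses the free-fermion structure at $h=0$. Its extension to interacting kinks and to higher dimensions remains open.

\appendix

\section{Kink representation of the longitudinal field}
\label{app:kink}

Let $n_x=(1-Z_xZ_{x+1})/2$ count the kink on the bond $x=0,\dots,L$, and let $d_x=\min(x,L-x)$. With $Z_0=s_1$ fixed, the spin configurations form the occupation basis of $L+1$ fermions $c_x$, and $Z_j=s_1\prod_{x<j}(-1)^{n_x}$. The value of $s_2$ selects the fermion parity. For a one-particle matrix $V$ we write $\hat V=\sum V_{xy}c_x^\dagger c_y$.

With $A_x=c_x+c_x^\dagger$ and $B_x=i(c_x^\dagger-c_x)$, one has $Z_xZ_{x+1}=-iA_xB_x$ and $X_j=iA_jB_{j-1}$. Therefore
\begin{equation}
H(0)=i\sum_{x,y}A_xD_{xy}B_y ,
\end{equation}
where the only nonzero entries of $D$ are $D_{xx}=J_x$ and $D_{x,x-1}=-g$. Write $D=\frac12\cE O$, with $\cE=2(DD^T)^{1/2}$ and $O$ orthogonal. We also consider these matrices with $g$ replaced by $\lambda g$, $0\le\lambda\le1$. A dot denotes $\partial_\lambda$.

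\begin{lemma}\label{lem1}
One has $\cE\ge c$, and $\cE_{xy}\le0$ for $x\ne y$. For each $\theta<\ln(1/g)$, the entries of $\cE$, $O$ and $\dot O$ are bounded by $Ce^{-\theta|x-y|}$, uniformly in $L$ and $\lambda$. Moving one end to infinity changes them by $O(e^{-c(d+d')})$, where $d,d'$ are the distances of $x,y$ from that end.
\end{lemma}

\begin{proof}
Explicit inversion gives $0\le (D^{-1})_{xy}\le Cg^{|x-y|}$. Hence $\cE\ge c$ and $(DD^T)^{-1}_{xy}\le Cg^{|x-y|}$. The matrix $DD^T$ is positive definite, with nonpositive off-diagonal entries. The entries of $\Gamma(u)=(DD^T+u^2)^{-1}$ are therefore nonnegative and decreasing in $u\ge0$. Using the Neumann series for large $u$, we get
\[
0\le\Gamma(u)_{xy}\le C(1+u^2)^{-1}g^{|x-y|}.
\]
The bounds and the sign follow from
\[
O=\frac2\pi\int_0^\infty\!\Gamma(u)D\,du,\quad
\cE=\frac4\pi\int_0^\infty\![1-u^2\Gamma(u)]\,du .
\]
For $\dot O$, and for the comparison between chains, use in addition the resolvent identity.
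\end{proof}

For an even set $S=\{x_1<\dots<x_{2k}\}$, the product $B_S=B_{x_1}\cdots B_{x_{2k}}$ reverses $\ell(S)=\sum_i(x_{2i}-x_{2i-1})$ spins and multiplies by a phase. The next lemma is a quasi-adiabatic continuation~\cite{HW}, in which we keep track of the sharp decay rate.

\begin{lemma}\label{lem2}
There is a parity-preserving unitary $U$, commuting with all $A_x$, such that
\begin{align}
U^\dagger H(0)U&=E_v+\hat\cE,\qquad E_v=-\tfrac12{\rm Tr}\,\cE,\\
U^\dagger Z_jU&=Z_j\Big(m_j+\sum_{S\ne\emptyset}w^j_SB_S\Big).
\end{align}
Here $|m_j-m_0|\le Ce^{-cd_j}$, and for each $\theta<\ln(1/g)$ there are $c,C$ such that
\begin{equation}
\sum_{S\ne\emptyset}|w^j_S|\,e^{\theta\ell(S)+c|j-\min S|}\le C .
\label{wbound}
\end{equation}
\end{lemma}

\begin{proof}
The matrix $G=-O^T\dot O$ is antisymmetric. Set $Q=\frac14\sum G_{xy}B_xB_y$, and solve $\dot U=QU$ with $U=1$ at $\lambda=0$, where $O=1$. Since $[Q,B_x]=-(GB)_x$, we have $UB_xU^\dagger=(OB)_x$. At $\lambda=1$ this gives the first identity.

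The operator $Z_j$ anticommutes with $B_x$ for $x<j$, and commutes with it otherwise. Thus $W_j=Z_jU^\dagger Z_jU$ obeys $\dot W_j=W_jY_j$, where
\[
Y_j=U^\dagger(Q-Z_jQZ_j)U=\sum_{x<j\le y}G_{xy}(O^TB)_x(O^TB)_y .
\]
By Lemma~\ref{lem1}, the coefficient of $B_xB_y$ in $Y_j$ is at most $Ce^{-\theta'(|x-j|+|y-j|)}$, for any $\theta'<\ln(1/g)$.

Give $\sum_Sw_SB_S$ the norm $\sum_S|w_S|e^{\theta\ell(S)+c\,r(S)}$, with $r(S)=\max_{x\in S}|x-j|$ and $r(\emptyset)=0$. This norm is submultiplicative, because $B_SB_{S'}=\pm B_{S\triangle S'}$ and both $\ell$ and $r$ are subadditive. If $\theta+c<\ln(1/g)$, the norm of $Y_j$ is bounded uniformly. By Gr\"onwall's inequality so is that of $W_j$, which proves Eq.~\eqref{wbound}.

For $\theta=c=0$, the norm of the difference between $Y_j$ and its infinite-chain limit is exponentially small in $d_j$. The same then holds for $W_j$ and its constant term $m_j$. Since $m_j$ is the ground-state value of $Z_j$ for $s_1=s_2=1$ and $h=0$, its limit is the spontaneous magnetization $m_0$.
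\end{proof}

Write $U^\dagger MU=\sum_jm_jZ_j+R$. Let $\rho$ be a real function of the spins that changes by at most $\theta<\ln(1/g)$ when one spin is reversed. Of two configurations related by $B_S$, exactly one has a kink at $x=\min S$. Hence, for any vector $\varphi$,
\[
|\langle\varphi|e^\rho Z_jB_Se^{-\rho}|\varphi\rangle|\le2e^{\theta\ell(S)}\|\varphi\|\,\|n_x\varphi\| .
\]
Summing with Eq.~\eqref{wbound} gives
\begin{equation}
|\langle\varphi|e^\rho Re^{-\rho}|\varphi\rangle|\le C\|\varphi\|\sum_x\|n_x\varphi\| .
\label{Rbound}
\end{equation}
Let $\nu_x=L^{-7/6}(d_x+1)$, so that $\sum_x\nu_x^{-1}\le CL^{7/6}\ln L$. For $|h|\le C/L$, the arithmetic--geometric mean inequality turns Eq.~\eqref{Rbound} into
\begin{equation}
|h\langle\varphi|e^\rho Re^{-\rho}|\varphi\rangle|\le
\langle\varphi|\,\hat\nu+CL^{-5/6}\ln L\,|\varphi\rangle .
\label{Rnu}
\end{equation}

The diagonal part is a potential for the kinks. Define
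\begin{equation}
e(x)=s_1\bar\ve_1+2h\sum_{j=1}^xm_j .
\end{equation}
Summation by parts, with $Z_{x+1}-Z_x=2Z_{x+1}n_x$, yields
\begin{equation}
\tilde H\equiv U^\dagger HU=E_*+\hat\cE+\sum_xe(x)Z_{x+1}n_x-hR ,
\label{Htilde}
\end{equation}
where $E_*=E_v+[s_1e(0)-s_2e(L)]/2$. If $h=h_*+o(L^{-5/3})$, then $e(L)=-s_2\bar\ve_2+o(L^{-2/3})$. In that case $e(x)$ is linear up to $O(1/L)$, it approaches $e_{x/L}$ uniformly, and
\begin{equation}
E_*=E_v+\tfrac12(\ve_1+\ve_2)+o(1).
\label{Estar}
\end{equation}

\section{Low-energy spectrum close to the crossing}
\label{app:spec}

\begin{lemma}\label{lem3}
Let $V(x)$ be a potential with the following properties.

(i) For some $\delta_1>0$, uniformly at distances $d\le\delta_1L$ from the end $i$,
\[
V=-\bar\ve_i+[f_i+o(1)]\,d/L+o(L^{-2/3}).
\]
Here $f_i$ is a constant, equal to $f>0$ if the end is strong.

(ii) For each $\delta>0$ there is $c>0$ such that $V(x)\ge-\ve_0+c$ for $d_x\ge\delta L$ and large $L$.

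Then the two lowest eigenvalues of $\cE+V$ are $o(L^{-2/3})$, and the third is at least $cL^{-2/3}$. There are unit vectors $u_i$, supported within $\sqrt L$ of the end $i$, such that $\langle u_i|\cE+V|u_i\rangle=o(L^{-2/3})$ and $\sum_xd_xu_i(x)^2=O(L^{1/3})$.
\end{lemma}

\begin{proof}
Take a partition of unity $\chi_1^2+\chi_2^2+\chi_3^2=1$ with slopes $O(1/L)$. Here $\chi_{1,2}$ are supported within $2\delta L$ of the ends, $\chi_3$ is supported in $d_x\ge\delta L$, and $\delta$ is small and fixed. By Lemma~\ref{lem1}, $\cE=\sum_k\chi_k\cE\chi_k+O(L^{-2})$. In the three terms, $\cE$ can be replaced by its half-line or infinite-line version, with exponentially small errors. By (ii), the bulk operator is at least $c$. By the min--max principle, it remains to treat each half-line.

For ${\cal J}=DD^T-(1-g)^2$ and real $u$, direct expansion gives
\begin{align}
\langle u|{\cal J}|u\rangle={}&g(u_1-\zeta_1u_0)^2+g\sum_{x=1}^{L-1}(u_{x+1}-u_x)^2\nonumber\\
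&+(1-g)(\zeta_1^2-\zeta_c^2)u_0^2+(\zeta_2^2-\zeta_c^2)u_L^2 .
\label{Jform}
\end{align}

\emph{Weak end.} The form~\eqref{Jform} has a single negative term, so $\cE$ has at most one eigenvalue below $\ve_0$. The vector $z^d$, with $z=g/(1-\zeta_i^2)<1$, is an eigenvector with the eigenvalue~\eqref{epsi}. At the left end, its entry at $d=0$ must be divided by $\zeta_1$. The potential differs from $-\ve_i$ by at most $C\min(d/L,2\delta)+o(L^{-2/3})$. For small $\delta$, the second level of $\cE+V$ is thus at least $c$. Temple's inequality~\cite{RS}, applied to this eigenvector, shows that the first level is $o(L^{-2/3})$.

\emph{Strong end.} Now ${\cal J}\ge0$. Set $d=L^{1/3}y$. We claim that the two lowest eigenvalues of $L^{2/3}(\cE-\ve_0+fd/L)$ converge to those of
\begin{equation}
-\frac{g}{1-g}\,\partial_y^2+fy,\qquad y>0 ,
\label{airy}
\end{equation}
with a Dirichlet condition for $\zeta_i>\zeta_c$ and a Neumann condition for $\zeta_i=\zeta_c$.

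For the upper bound, use $\cE-\ve_0\le{\cal J}/(1-g)$ and sample the eigenfunctions of~\eqref{airy} on the lattice. At the left end, take $u_0=u_1/\zeta_1$.

For the lower bound, let $u$ be unit vectors of bounded rescaled energy. Let $u'$ be their spectral projections on ${\cal J}\le\gamma$, for a fixed small $\gamma$. Then $\|u-u'\|\to0$, and
\[
\langle u|\cE-\ve_0|u\rangle\ge\frac{1-C\gamma}{1-g}\,\langle u'|{\cal J}|u'\rangle .
\]
By Eq.~\eqref{Jform}, the rescaled linear interpolations of $u'$ on $d\ge1$ are bounded in the Sobolev space $H^1$. The linear potential prevents their norm from escaping to infinity. A subsequence therefore converges in $L^2$. If $\zeta_i>\zeta_c$, the boundary term in Eq.~\eqref{Jform} forces the limit to vanish at $y=0$. By lower semicontinuity, and letting $\gamma\to0$, the limiting energy is at least the quadratic form of~\eqref{airy}. Applying this to the span of the first two eigenvectors proves the claim.

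The lowest eigenvalue of~\eqref{airy} is $L^{2/3}(\bar\ve_i-\ve_0)$, and it is simple. This proves the eigenvalue bounds. For $u_i$, take the bound state or the sampled Airy function, smoothly cut off at distance $\sqrt L$.
\end{proof}

Define the orthonormal states
\begin{equation}
\phi_\pm=\prod_{i:\,s_i=\mp1}c^\dagger(u_i)\,|0\rangle ,
\end{equation}
where $c^\dagger(u)=\sum_xu(x)c_x^\dagger$ and $|0\rangle$ has no kinks. They have the required parity. In $\phi_\pm$, all spins farther than $\sqrt L+1$ from the ends equal $\pm1$.

\begin{lemma}\label{lem4}
Let $h=h_*+o(L^{-5/3})$. Then $E_{0,1}=E_*+o(L^{-2/3})$ and $E_2\ge E_*+cL^{-2/3}$. If $P$ projects on the two lowest levels, then $\|(1-P)U\phi_\pm\|\to0$. In the basis $U\phi_\pm$, the matrix of $M/L$ tends to ${\rm diag}(m_0,-m_0)$.
\end{lemma}

\begin{proof}
Equations~\eqref{Rnu} and~\eqref{Htilde} give
\[
\tilde H-E_*\ge\hat\cE+\hat V-o(L^{-2/3}),\qquad V=-|e|-\nu .
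\]
This $V$ satisfies the hypotheses of Lemma~\ref{lem3}. Indeed, outside the excluded case, $|e|$ decreases away from any strong end with slope $[f+o(1)]/L$, and $|e_\xi|<\ve_0$ in the interior. Each parity sector contains exactly two states built from the two lowest modes of $\cE+V$. Thus $E_0\ge E_*-o(L^{-2/3})$ and $E_2\ge E_*+cL^{-2/3}$.

Every kink in $\phi_\pm$ has $e(x)Z_{x+1}=-|e(x)|$. Lemma~\ref{lem3} and Eq.~\eqref{Rnu} then give $\langle\phi_\pm|\tilde H|\phi_\pm\rangle=E_*+o(L^{-2/3})$. The sum of these two expectations bounds $E_0+E_1$ from above. This proves the statements on $E_{0,1}$ and $P$.

On the span of $\phi_\pm$ there are at most two kinks, so Eq.~\eqref{Rbound} shows that the matrix elements of $R$ are $O(\sqrt L)$. Also $\sum_jm_jZ_j\phi_\pm=\pm m_0L\,\phi_\pm+O(\sqrt L)$, which proves the last statement.
\end{proof}

\section{Reduction to two levels}
\label{app:2lev}

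Since $\|M\|=L$, Lemma~\ref{lem4} implies $E_2-E_1\ge cL^{-2/3}$ throughout the window, if $\delta_0$ is small. Hence $\|\partial_hP\|\le CL^{5/3}$. Following Kato~\cite{Kato}, define a real orthogonal ${\cal U}(h)$ by
\[
\partial_h{\cal U}=[\partial_hP,P]\,{\cal U},\qquad {\cal U}(h_*)=1 .
\]
It maps the range of $P(h_*)$ onto that of $P(h)$. On the former space,
\begin{equation}
{\cal U}^TH\,{\cal U}={\rm const}(h)-{\bf n}(h)\cdot{\bm\sigma},\qquad\Delta=2|{\bf n}| ,
\end{equation}
where ${\bf n}\in\mathbb R^2$ and ${\bm\sigma}$ are the two real Pauli matrices. Because $P[\partial_hP,P]P=0$, the derivative of this $2\times2$ matrix is the compression of $-{\cal U}^TM{\cal U}$. Therefore $|\partial_h^2{\bf n}|\le CL^{8/3}$.

At $h_*$, Lemma~\ref{lem4} gives $|{\bf n}|=o(L^{-2/3})$ and $|\partial_h{\bf n}|=[m_0+o(1)]L$. In the window, $\partial_h{\bf n}$ varies by at most $C\delta_0L$, and $|{\bf n}|\le C\delta_0L^{-2/3}$. For small $\delta_0$ it follows that $\partial_h^2|{\bf n}|^2\ge cL^2$, while $\partial_h|{\bf n}|^2=o(L^{1/3})$ at $h_*$. So $|{\bf n}|$ has a unique minimum, at $\htr=h_*+o(L^{-5/3})$. This proves (a).

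At $\htr$, the vectors ${\bf n}$ and $\partial_h{\bf n}$ are orthogonal. Set $\bar m_L=|\partial_h{\bf n}(\htr)|/L$, which tends to $m_0$. For bounded $\kappa$, and in suitable axes, Taylor's formula gives
\begin{align*}
{\bf n}(h)&=\tfrac12\Delta_m\,[(\kappa,1)+O(L^{2/3}\Delta_m)],\\
\partial_h{\bf n}(h)&=\bar m_LL\,[(1,0)+O(L^{2/3}\Delta_m)],\\
{\cal U}(h)&={\cal U}(\htr)+O(L^{2/3}\Delta_m).
\end{align*}
Here $L^{2/3}\Delta_m\to0$ by Lemma~\ref{lem4}. The ground state is ${\cal U}v$, where $v$ is the spinor pointing along ${\bf n}$. This proves Eqs.~\eqref{Fsc} and~\eqref{Msc}. Since $(\partial_h{\cal U})v$ is orthogonal to the two lowest levels,
\begin{equation}
\chi_F=\frac{|{\bf n}\times\partial_h{\bf n}|^2}{4|{\bf n}|^4}+O(L^{10/3}).
\end{equation}
This proves Eq.~\eqref{chisc}. It also shows that $\chi_F\le CL^2/\Delta_m^2$ in the whole window. To prove (b), it thus remains to show that $\Delta_m=e^{-bL+o(L)}$.

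We record one more consequence. The states $U\phi_\pm$ are asymptotically the eigenvectors of $\partial_h{\bf n}\cdot{\bm\sigma}$. Since ${\bf n}\perp\partial_h{\bf n}$ at $\htr$,
\begin{equation}
|\langle U\phi_\pm|\Psi_0(\htr)\rangle|^2\to\tfrac12 .
\label{half}
\end{equation}

At $T=\tau\Delta_m$, the Gibbs weight of the higher levels is at most $2^L\exp(-cL^{-2/3}/T)$, which vanishes by (b). The Uhlmann fidelity is uniformly continuous in the trace norm. Equation~\eqref{FT} then follows from the qubit formula $F_T^2={\rm Tr}\,\varrho\varrho'+2\sqrt{\det\varrho\det\varrho'}$~\cite{Hubner}.

\section{Upper bound on the minimum gap}
\label{app:up}

We adapt Agmon's method of exponential weights~\cite{Agmon,HS} to the kink Fock space. Set $h=\htr$ and $\psi=U^\dagger\Psi_0$.

Choose a continuous function $\vartheta$ on $[0,1]$ that vanishes within $2\delta$ of the endpoints, and satisfies $0\le\vartheta(\xi)<\theta(e_\xi)$ for $0<\xi<1$. By taking $\delta$ small, $\int\vartheta$ can be made arbitrarily close to $b$. With $\vartheta_j=\vartheta(j/L)$, define
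\begin{gather*}
\Phi=\sum_j\vartheta_j\frac{1+Z_j}{2},\qquad\Phi_m=\sum_j\vartheta_j,\\
\rho=\min(\Phi,\Phi_m-\Phi).
\end{gather*}
Since $\max\vartheta<\ln(1/g)$, Eq.~\eqref{Rnu} applies to $\rho$. Let $\varphi=e^\rho\psi$.

A hop $c_x^\dagger c_y$ reverses the spins between the bonds $x$ and $y$. It changes $\rho$ by at most $\Theta_{xy}$, the sum of $\vartheta_j$ over these spins. Taking the Hermitian part of $e^\rho\hat\cE e^{-\rho}$ multiplies each matrix element of $\hat\cE$ by the hyperbolic cosine of the change of $\rho$. We also have $|\langle\varphi|c_x^\dagger c_y|\varphi\rangle|\le\frac12(\|n_x\varphi\|^2+\|n_y\varphi\|^2)$, even if all terms are replaced by their moduli. Hence
\begin{align}
{\rm Re}\,\langle\varphi|e^\rho\hat\cE e^{-\rho}|\varphi\rangle&\ge\langle\varphi|\hat\cE-\hat v|\varphi\rangle,\\
v_x&=\sum_y|\cE_{xy}|\,(\cosh\Theta_{xy}-1).\nonumber
\end{align}
By Lemma~\ref{lem1}, $v_x=O(e^{-cL})$ for $d_x\le\delta L$. In the bulk, $\cE_{xy}$ tends to the Fourier coefficient of $\ve(k)$, which is nonpositive for $x\neq y$. Dominated convergence then gives, uniformly in $x$,
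\[
v_x=\ve_0-\ve\big(i\vartheta(x/L)\big)+o(1).
\]

Let $1_b$ be the indicator of $d_x>\delta L$, and $N_b=\sum_x1_b(x)n_x$. The inequality $\vartheta(\xi)<\theta(e_\xi)$ means that $\ve(i\vartheta(\xi))>|e_\xi|$. For small $c_1>0$, the potential
\[
V=-|e|-\nu-v-c_11_b
\]
therefore satisfies the hypotheses of Lemma~\ref{lem3}. It follows that $\hat\cE+\hat V\ge-o(1)$. Using Eqs.~\eqref{Rnu} and~\eqref{Htilde}, and $E_0-E_*=o(1)$, we obtain
\begin{align*}
0&={\rm Re}\,\langle\varphi|e^\rho(\tilde H-E_0)e^{-\rho}|\varphi\rangle\\
&\ge c_1\langle\varphi|N_b|\varphi\rangle-o(1)\|\varphi\|^2 .
\end{align*}
In a configuration with $N_b=0$, all spins with $\vartheta_j\ne0$ are equal, so $\rho=0$. Thus $\|\varphi\|^2\le1+\langle\varphi|N_b|\varphi\rangle$, and $\|\varphi\|^2\le2$ for large $L$.

Let $\Pi$ project on $\Phi>\Phi_m/2$. By Eq.~\eqref{half}, $q=\|\Pi\psi\|^2\to1/2$. The variational principle gives
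\begin{align*}
q(1-q)\Delta_m&\le\langle\Pi\psi|\tilde H-E_0|\Pi\psi\rangle\\
&=-\langle\Pi\psi|\tilde H|(1-\Pi)\psi\rangle\\
&=-e^{-\Phi_m}\langle\Pi\varphi|e^\Phi\tilde He^{-\Phi}|(1-\Pi)\varphi\rangle .
\end{align*}
By Lemmas~\ref{lem1} and~\ref{lem2}, $\|e^\Phi\tilde He^{-\Phi}\|\le CL$. Hence $\Delta_m\le CLe^{-\Phi_m}$. Since $\Phi_m/L\to\int\vartheta$, we conclude that $\Delta_m\le e^{-bL+o(L)}$.

\section{Lower bound on the minimum gap}
\label{app:low}

We return to the original spin basis, where all path weights are positive. Set $h=\htr$. Reversing all spins if necessary, we may assume $h\ge0$. The matrix elements of $e^{-\beta H}$ are partition functions of a ferromagnetic Ising model on $\Lambda=\{1,\dots,L\}\times[-\beta/2,\beta/2]$. We take $\beta=YL$, with $Y$ fixed below, and use the following standard facts~\cite{AKN,Bjornberg}.

\emph{Spin monotonicity.} The expectation of an increasing function of the spins increases with the fields and with the boundary spins.

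\emph{Random-cluster representation.} Place cuts on the time lines at rate $g$, and bridges between neighboring lines at rate $2J_x$. Weight each configuration by a factor $2$ for every cluster that does not touch the boundary. The resulting wired measure $\mathbb P$ is positively associated, for the order given by adding bridges and removing cuts. It is stochastically dominated by the unweighted Poisson measure. Conditionally on the exterior of a region, it is dominated by the wired measure of that region. At $h=0$ and with plus boundary spins, the magnetization at a point is the probability that the point is connected to the boundary.

We denote by $m^{(r)}$ this magnetization at the center of a square of radius $r$. It decreases with each side of the box, so $m^{(r)}\to m_0$.

\subsection{From the gap to a partition function}

Let $\oplus$ and $\ominus$ be the two uniform configurations, and ${\cal Z}=\langle\oplus|e^{-\beta H}|\ominus\rangle$. We first show that
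\begin{equation}
\beta\Delta\ge r_\beta\equiv\frac{e^{\beta E_0}{\cal Z}}{\Psi_0(\oplus)\Psi_0(\ominus)} .
\label{sep}
\end{equation}
This is a separation-distance bound for monotone Markov chains~\cite{DF}.

The kernel $P_t(\sigma,\sigma')=\langle\sigma|e^{-t(H-E_0)}|\sigma'\rangle\Psi_0(\sigma')/\Psi_0(\sigma)$ is Markovian, and reversible with respect to $\pi=\Psi_0^2$. By spin monotonicity it preserves increasing functions. These span all functions, so one of them, $\omega_0$, has a nonzero component of eigenvalue $e^{-t\Delta}$. The limit of $e^{t\Delta}P_t(\omega_0-\pi(\omega_0))$ is then an increasing eigenfunction $\omega$ of zero mean, with $\omega(\ominus)=\min\omega<0$.

The function $k(\sigma)=P_\beta(\ominus,\sigma)/\pi(\sigma)=P_\beta(\sigma,\ominus)/\pi(\ominus)$ is decreasing. Its minimum is $k(\oplus)=r_\beta$, and its mean is $1$. Therefore
\[
e^{-\beta\Delta}\omega(\ominus)=\sum_\sigma\pi\,(k-r_\beta)\,\omega\ge(1-r_\beta)\,\omega(\ominus).
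\]
Thus $e^{-\beta\Delta}\le1-r_\beta$, which implies Eq.~\eqref{sep}.

To bound the denominator, let $H_+(h)$ be the Hamiltonian with $s_1=s_2=1$. Let $E_+$ be its ground-state energy, and ${\cal Z}_+(h)=\langle\oplus|e^{-\beta H_+(h)}|\oplus\rangle$. By monotonicity and spin reversal, both $\pi(\oplus)$ and $\pi(\ominus)$ are at most the probability of $\oplus$ in the ground state of $H_+(h)$. That probability is at most $e^{\beta E_+}{\cal Z}_+(h)$.

The variational principle gives $E_+\le E_v-h\sum_jm_j$. By convexity, $\ln[{\cal Z}_+(h)/{\cal Z}_+(0)]$ is at most $h$ times the total magnetization of $\Lambda$ at field $h$. A point farther than $r$ from the boundary has magnetization at most $m^{(r)}+O(hr^2)$. Letting $L\to\infty$ and then $r\to\infty$, the total magnetization is at most $[m_0+o(1)]\beta L$. The terms proportional to $m_0$ cancel, so
\[
\Psi_0(\oplus)\Psi_0(\ominus)\le e^{\beta E_v+o(L)}{\cal Z}_+(0).
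\]
With Lemma~\ref{lem4} and Eq.~\eqref{Estar}, we arrive at
\begin{equation}
\ln\Delta_m\ge\tfrac12(\ve_1+\ve_2)YL+\ln\frac{\cal Z}{{\cal Z}_+(0)}-o(L).
\label{red}
\end{equation}

The boundary of $\Lambda$ has a plus part, containing the top, and a minus part, containing the bottom. They meet at two corners. Let $C_\pm$ be the sets of points connected to each part, and $|C_\pm|$ their total lengths. Every other cluster $C$ contributes a factor $\cosh(h|C|)\ge1$. Hence
\begin{equation}
\frac{\cal Z}{{\cal Z}_+(0)}\ge\mathbb E\big[1_{\{C_+\cap C_-=\emptyset\}}\,e^{h(|C_+|-|C_-|)}\big].
\label{FK}
\end{equation}
We bound the right-hand side by forcing an interface along a prescribed curve, as in the lower bound of the classical Wulff construction~\cite{PfV}.

\subsection{Dual connections}

A dual path runs along the bond lines without crossing bridges, and passes from one bond line to the next through a cut. Its existence is a decreasing event. Let $\mu_x$ change $n_x$, that is, reverse all spins to the right of the bond $x$.

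Inserting $\mu_x$ and $\mu_y$ at two times reverses the couplings along a seam between the two points. A cluster configuration is compatible with the seam exactly when a dual path joins these points~\cite{KC}. For $\beta\to\infty$, the connection probability at time separation $t$ therefore increases to
\[
{\cal G}_{xy}(t)=\langle0|U^\dagger\mu_x\,e^{-t(H(0)-E_v)}\mu_yU|0\rangle .
\]
The vector $U|0\rangle$ and the matrix $e^{-tH(0)}$ have nonnegative entries, up to an overall phase of the vector. The entries of $\mu_x$ are the moduli of those of $A_x$. Replacing $\mu$ by $A$ and using Lemma~\ref{lem2}, we get
\begin{equation}
{\cal G}_{xy}(t)\ge(e^{-t\cE})_{xy}.
\label{Glow}
\end{equation}

We need this kernel for two kinds of steps. On the infinite line, $e^{-t(\cE-\ve_0)}$ is the kernel of a random walk with jump rates $|\cE_{xy}|$. Take $0<|e|<\ve_0$, and tilt the rates by $e^{\theta(e)(y-x)}$. The tilted walk has velocity $1/|\theta'(e)|$. The local limit theorem then gives, for $y'=-\theta'(e)$ and large integer $\ell$,
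\begin{equation}
(e^{-\ell|y'|\cE})_{0\ell}\ge c\,\ell^{-1/2}e^{-\ell[\theta(e)+ey']},
\label{step1}
\end{equation}
where $ey'=|e||y'|$ and $c$ depends on $e$. On a half-line, the end site is cyclic for the Jacobi matrix $DD^T$. The support of its spectral measure for $\cE$ thus starts at $\ve_i$, and
\begin{equation}
(e^{-\ell\cE})_{\rm end,end}=e^{-\ell[\ve_i+o(1)]}.
\label{step2}
\end{equation}

We also need an upper bound. Since $\cE\ge c$, we have ${\cal G}_{xy}(t)\le e^{-ct}$. In the kink variables, $H(0)$ is a nearest-neighbor spin chain with a unique ground state and a uniform gap. Its connected ground-state correlations therefore decay exponentially~\cite{HK,NS}, which gives ${\cal G}_{xy}(0)\le Ce^{-c|x-y|}$. A dual path can be extended vertically by a time $t$ at a cost $e^{-Ct}$, by positive association. Hence ${\cal G}_{xy}(t)\le e^{Ct}{\cal G}_{xy}(0)$. Combining the two bounds,
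\[
{\cal G}_{xy}(t)\le Ce^{-c(|x-y|+t)} .
\]
The same extension argument permits a union bound over unit time intervals. It shows that the event
\[
{\cal A}=\{\text{no dual path in $\Lambda$ has diameter}\ge\sqrt L\}
\]
has probability $1-o(1)$.

\subsection{The interface}

Fix a small $\delta>0$. Choose a step function $\hat e_\xi$ with $|\hat e_\xi-e_\xi|\le\delta$ and $0<|\hat e_\xi|\le\ve_0-\delta/2$. Define $y(\xi)$ by $y(0)=0$ and $y'=-\theta'(\hat e_\xi)$, so that $|y'|\le C\delta^{-1/2}$ with $C$ independent of $\delta$. Choose $Y>2\max|y|$.

Let the polygon $\Gamma$ consist of the graph $t=Ly(x/L)$ and two vertical segments on the bond lines $0$ and $L$. The segment at the end $i$ goes up to the top if $s_i=-1$, and down to the bottom if $s_i=1$. Thus $\Gamma$ joins the two corners where the boundary spins change sign.

Divide the graph into steps of horizontal extent $\ell$, and the vertical segments into steps of length $\ell$. Surround each step by a box of fixed size, which for the vertical steps has the end of the chain as one side. If the boxes are large enough, the wired probability of a dual connection across each step is at least half of the kernel in Eq.~\eqref{step1} or~\eqref{step2}. This follows from Eq.~\eqref{Glow} and Lemma~\ref{lem1}.

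A bounded number of pieces of bounded length remain near the vertices of $\Gamma$. By comparison with the Poisson measure, they carry dual paths with a probability bounded below independently of $L$.

Let ${\cal T}$ be the union of all the boxes and of neighborhoods of these pieces. Let ${\cal D}$ be the event that all the dual connections occur, each inside its own box or neighborhood. On ${\cal D}$, the sets $C_+$ and $C_-$ are disjoint. Take $\ell$ large. By positive association and comparison with wired boundaries, for \emph{every} configuration outside ${\cal T}$,
\begin{equation}
\mathbb P({\cal D}\,|\,\text{exterior})\ge e^{-L(I+\delta)-o(L)},
\label{cost}
\end{equation}
where
\begin{align*}
I={}&\int_0^1[\theta(\hat e_\xi)+\hat e_\xi y']\,d\xi+\tfrac12(\ve_1+\ve_2)Y\\
&+e_0\,y(0)-e_1\,y(1).
\end{align*}
The last three terms are the cost of the vertical segments, with $e_0=s_1\ve_1$ and $e_1=-s_2\ve_2$.

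It remains to estimate the field term in Eq.~\eqref{FK}. Call a point regular if its distance from $\Gamma$ and from the boundary exceeds $C_1\sqrt L$. The other points have total length $O(L^{3/2})$. For a regular point $z$ above the graph, let
\[
\Sigma_z=\{|x-x_z|\le4\sqrt L,\ t\ge t_z-4\sqrt L\}.
\]
We choose $C_1>4$ so large that this strip misses ${\cal T}$.

Let $N_+$ be the total length of the regular points above the graph that are connected to the top inside $\Sigma_z$. Let $N_-$ be the total length of the regular points below the graph that are connected to distance $4\sqrt L$. Both depend only on the exterior of ${\cal T}$. On ${\cal D}$,
\begin{equation}
|C_+|\ge N_+,\qquad|C_-|\le N_-+O(L^{3/2}).
\label{Npm}
\end{equation}

A regular point below the graph contributes to $N_-$ with probability at most $m^{(4\sqrt L)}=m_0+o(1)$. Now take a regular point $z$ above the graph. It is connected to the boundary with probability at least $m_{x_z}=m_0+o(1)$. On ${\cal A}$, planar duality provides an open circuit around $z$, between the radii $2\sqrt L$ and $4\sqrt L$. It also provides an open path from the level of $z$ to the top, within horizontal distance $\sqrt L$ of $z$. This path meets the circuit, as does any connection from $z$ to the boundary. So $z$ contributes to $N_+$ with probability at least $m_0-o(1)$.

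Since $2m_0hL\to e_1-e_0$, these estimates give
\begin{equation}
h\,\mathbb E(N_+-N_-)\ge-L(e_1-e_0)\int_0^1y\,d\xi-o(L).
\label{area}
\end{equation}

In Eq.~\eqref{FK}, restrict the expectation to ${\cal D}$ and use Eq.~\eqref{Npm}. Condition on the exterior of ${\cal T}$, apply Eq.~\eqref{cost}, and then use Jensen's inequality with Eq.~\eqref{area}. Integration by parts gives
\[
\int_0^1e_\xi y'\,d\xi+e_0y(0)-e_1y(1)+(e_1-e_0)\int_0^1y\,d\xi=0 .
\]
The terms proportional to $Y$ cancel against those in Eq.~\eqref{red}, and we are left with
\begin{align*}
\liminf_{L\to\infty}\frac{\ln\Delta_m}{L}&\ge-\int_0^1[\theta(\hat e_\xi)+(\hat e_\xi-e_\xi)y']\,d\xi-\delta\\
&\ge-b-C\sqrt\delta .
\end{align*}
The last step uses $|y'|\le C\delta^{-1/2}$ and the H\"older continuity of $\theta$, with exponent $1/2$. Letting $\delta\to0$ gives $\Delta_m\ge e^{-bL-o(L)}$. Together with App.~\ref{app:up}, this proves (b) and completes the proof of the theorem.

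\end{document}
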